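\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}_+}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}

\title{Short Proofs of the Barriers to Collusion-resistant\\
Transaction Fee Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A transaction fee mechanism (TFM) is the auction through which a blockchain sells block space.
Gafni and Yaish proved that a deterministic TFM never allocates anything if it is incentive compatible for bidders (DSIC), incentive compatible for the miner (MMIC), and resistant to off-chain agreements between the miner and one bidder ($1$-OCA-proof).
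We prove this theorem in about ten lines, by examining the bid vectors $(2M,3M)$, $(4M,3M)$ and $(4M)$ for one large number $M$.
The proof needs neither Myerson's lemma, nor a zero-revenue theorem, nor a characterization of OCA-proof mechanisms.
The same idea shows that every randomized DSIC, MMIC and OCA-proof mechanism is trivial, a case that Gafni and Yaish left open.
\end{abstract}

\section{Introduction}

Users of a cryptocurrency compete for room in the next block by bidding.
A \emph{transaction fee mechanism} (TFM) decides who is served, what they pay, and how much of the payment is \emph{burnt} instead of reaching the \emph{miner} who builds the block.
The miner is not a trusted auctioneer: it can drop bids, invent bids, and make deals with users.

Roughgarden \cite{Rou21} asked whether a TFM can be truthful for users (DSIC), give the miner no reason to deviate (MMIC), and withstand off-chain agreements (OCA-proofness), all at once.
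Gafni and Yaish \cite{GY24} and, independently, Chung, Roughgarden and Shi \cite{CRS24} gave negative answers.
Their proofs first work out what such a mechanism must look like.
We show that this step can be skipped, and obtain the following:

\begin{itemize}
\item In Theorem~\ref{thm:det}, we reprove the main result of \cite[Theorem~4.7]{GY24}: only the trivial deterministic mechanism is DSIC+MMIC+$1$-OCA-proof.
We add no hypothesis, and argue directly from the definitions.

\item In Theorem~\ref{thm:rand}, we show that only the trivial \emph{randomized} mechanism is DSIC+MMIC+OCA-proof.
Under these hypotheses, \cite{GY24} rule out two special classes of mechanisms, and bound the worst-case efficiency of the rest by $0.842$.
This result is an extension, and is not needed for Theorem~\ref{thm:det}.
\end{itemize}

\subsection{Technical Overview}

Suppose that a deterministic mechanism allocates the item at some bid vector.
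The miner and any one bidder can replay that vector using fake bids, and its burn stays the same however large the true values are.
To keep up with this option when values are large and far apart, the mechanism must serve the higher bidder and burn little.
Truthfulness then forces it to charge the winner a large price, almost all of which reaches the miner.
A lone bidder, however, pays a bounded price.
So the miner profits from giving a lone bidder a fake rival.

For randomized mechanisms, ``bounded'' becomes ``negligible relative to the bids''.
When many bidders have the same large value, burns are negligible, and by MMIC so are payments.
We deduce that the $n$-th bidder raises the total allocation probability by at least a $\frac1{2n}$ fraction.
As the harmonic series diverges, that probability must be zero.

\subsection{Related Work}

\subsubsection*{Earlier Proofs}
Gafni and Yaish \cite{GY24} determine the allocation and burn rules of all deterministic $1$-OCA-proof mechanisms, first for one bidder and then for many (their Lemmas~4.3 and~4.4).
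They classify the DSIC ones using Myerson's lemma \cite{Mye81}, classify the MMIC ones, and intersect the two classes (Theorems~4.5--4.7).
They also sketch two other routes, one through an integral estimate (Theorem~5.13) and one through a zero-revenue theorem (Appendix~B).
Both rest on Myerson's payment formula.
Chung, Roughgarden and Shi \cite{CRS24} treat every finite block size, with a coalition of the miner and all users.
Their proofs also combine structural lemmas with Myerson's lemma.
Our deterministic proof identifies no threshold, payment or burn exactly.
It uses the collusion constraint twice and the miner's constraint once.

\subsubsection*{Sources of the Deviations}
The deviations we use are known.
That a seller can exploit a second-price auction with a fake bid goes back to Vickrey \cite{Vic61}.
Replaying a bid vector appears in \cite[Lemma~4.4]{GY24}, and surrounding a lone bidder with fake bids appears in \cite[Theorem~4.1 and Claim~5.11]{GY24}.
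For the randomized case, we borrow the view of a coalition as a single bidder from Chung and Shi \cite{CS23} and \cite[Lemma~3.5]{GY24}.
Comparing two large equal bids with a single one is the starting point of \cite[Theorem~5.13]{GY24}.
Our contribution is to observe that at large bids, crude bounds can replace all of the structure theory, and, in the randomized case, to let the number of bidders grow.

\subsubsection*{Random vs.\ Deterministic Mechanisms}
A randomized impossibility is proved in \cite{CRS24} for a model in which the miner chooses the contents of a bounded block, and can thus override a random inclusion rule.
In the model of \cite{GY24}, the mechanism may depend on any number of bids, and deviators have no control over its coins; see \cite{ZPW26} for this distinction.
Gafni \cite{Gaf25} lists the latter case as open, and it is the one that Theorem~\ref{thm:rand} settles.
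We do not treat the variant of OCA-proofness in \cite{CRS24} whose benchmark uses untruthful bids.

\section{Model and Preliminaries}

We work in the single-item model of \cite{GY24}.

\subsection{Transaction Fee Mechanisms}

\begin{definition}[Mechanism]
Given any number $n$ of bids $\bb\in\R^n$, a mechanism allocates the item to bid $i$ with probability $a_i(\bb)$, charges it $p_i(\bb)$, and burns $\beta_i(\bb)$, the last two in expectation.
We require feasibility, individual rationality and burn balance:
\[
\sum_i a_i(\bb)\le 1,
\qquad
0\le\beta_i(\bb)\le p_i(\bb)\le b_i\,a_i(\bb).
\]
We also require \emph{anonymity}: permuting the bids permutes the outcome (for ties, see Remark~\ref{rem:ties}).
The mechanism is \emph{deterministic} if every $a_i(\bb)$ is $0$ or $1$, and \emph{trivial} if every $a_i(\bb)$ is $0$.
We write $B(\bb)=\sum_i\beta_i(\bb)$ for the total burn.
\end{definition}

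The miner may omit real bids, in which case the mechanism runs without them, and may add fake bids of its own.

\begin{definition}[Utilities]
A bidder with value $v_i$ has utility $v_i a_i(\bb)-p_i(\bb)$, or $0$ if omitted.
The miner's utility is the sum of the real bidders' payments, minus $B(\bb)$.
When the values are $\bv$ and everyone is honest, the utilities sum to the \emph{joint utility}
\[
W(\bv)=\sum_i v_i\,a_i(\bv)-B(\bv).
\]
\end{definition}

\subsection{The TFM Desiderata}

\begin{definition}[DSIC]
A mechanism is \emph{dominant strategy incentive-compatible} if, whatever the other bids are, bidding her value maximizes a bidder's utility.\footnote{The definition in \cite{GY24} also asks for a strict preference against some bids of the others. Dropping this demand only strengthens an impossibility result.}
\end{definition}

\begin{definition}[MMIC]
A mechanism is \emph{myopic miner incentive-compatible} if the miner can never raise its utility by omitting bids and adding fake ones.
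\end{definition}

In particular, a miner facing the lone bid $b_1$ earns at most $p_1(b_1)$ honestly, and can extend this bid to any vector $\bb=(b_1,\dots,b_n)$.
So MMIC gives
\begin{equation}\label{eq:fake}
p_1(\bb)-B(\bb)\le p_1(b_1).
\end{equation}

\begin{definition}[OCA-proof]
In an \emph{off-chain agreement}, a coalition of the miner and some bidders changes its members' bids, omits any bids, and adds fake bids.
A mechanism is \emph{$c$-OCA-proof} if, for all values $\bv$, no agreement with at most $c$ bidders gives the coalition a total utility above $W(\bv)$.
It is \emph{OCA-proof} if this holds for every $c$.
\end{definition}

Payments within a coalition cancel.
Hence, if all outsiders are omitted, the coalition's utility is its members' value for the allocation, minus the total burn.
In particular, the miner and bidder $j$ can \emph{replay} any vector $\bb$: she bids some entry $b_i$, while the miner omits the other bidders and fakes the other entries.
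By anonymity the order of the entries does not matter, so $1$-OCA-proofness gives
\begin{equation}\label{eq:replay}
W(\bv)\ge v_j\,a_i(\bb)-B(\bb)
\qquad\text{for all }\bv,\ j,\ \bb,\ i.
\end{equation}

The trivial mechanism has all of these properties, since every utility in it is always $0$.

\section{Deterministic OCA-proof Mechanisms}

\begin{theorem}[{\cite[Theorem~4.7]{GY24}}]\label{thm:det}
Every deterministic DSIC+MMIC+$1$-OCA-proof mechanism is trivial.
\end{theorem}

\begin{proof}
Suppose the item is allocated at some vector $\bb^*$.
By DSIC, all winning bids of a lone bidder pay the same price, as otherwise she would swap a more expensive one for a cheaper one.
Losing bids pay nothing.
We can therefore fix $M>B(\bb^*)$ that exceeds every payment of a lone bidder.

\emph{The coalition.}
The higher of two bidders can take the winner's place in a replay of $\bb^*$, so by \eqref{eq:replay},
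\begin{equation}\label{eq:two}
W(2M,3M)>2M
\qquad\text{and}\qquad
W(4M,3M)>3M.
\end{equation}
The joint utility is the winner's value minus the burn, or $0$ if nobody wins.
Thus bidder $1$ loses at $(2M,3M)$ and wins at $(4M,3M)$, and $B(4M,3M)<M$.

\emph{The bidder.}
Against the bid $3M$, a bidder with value $2M$ gets utility $0$ by being truthful, and $2M-p_1(4M,3M)$ by bidding $4M$.
By DSIC, $p_1(4M,3M)\ge 2M$.

\emph{The miner.}
Adding the fake bid $3M$ to the lone bid $4M$ now earns the miner
\[
p_1(4M,3M)-B(4M,3M)\;>\;M\;>\;p_1(4M),
\]
which contradicts \eqref{eq:fake}.
\end{proof}

\begin{remark}[Ties]\label{rem:ties}
Read literally, anonymity prevents a deterministic mechanism from allocating at $(M,M)$, which contradicts \eqref{eq:replay} at once.
That reading would exclude the first-price and second-price auctions too, so anonymity should be understood up to tie-breaking among equal bids.
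Our proof holds however ties are broken.
The vectors $(2M,3M)$ and $(4M,3M)$ have no ties, and we may take the winning bid in $\bb^*$ to be untied.
Indeed, if the winner's value is raised above all entries of $\bb^*$, her old bid gives her positive utility, so by DSIC her new truthful bid also wins.
\end{remark}

\section{Randomized OCA-proof Mechanisms}

As in \cite[Section~5]{GY24}, we now allow coalitions of any size.
A lone bidder's payments need no longer be bounded.
The following elementary fact about truthful rules serves instead, and we apply it to both payments and burns.

\begin{lemma}\label{lem:sublinear}
Let $x,q:\R\to\R$, with $x$ bounded, satisfy $t\,x(t)-q(t)\ge t\,x(s)-q(s)$ for all $s,t$.
Then $x(t)\to\sup x$ and $q(t)=o(t)$ as $t\to\infty$.
\end{lemma}

\begin{proof}
For every $s$ and every $t>0$,
\[
\sup x\;\ge\;x(t)\;\ge\;x(t)-\frac{q(t)}{t}\;\ge\;x(s)-\frac{q(s)}{t}.
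\]
The last term tends to $x(s)$, which can be chosen arbitrarily close to $\sup x$.
So both middle terms tend to $\sup x$.
\end{proof}

\begin{theorem}\label{thm:rand}
Every randomized DSIC+MMIC+OCA-proof mechanism is trivial.
\end{theorem}

\begin{proof}
Let $\bt_n=(t,\dots,t)$ consist of $n$ equal bids.
Let $A_n(t)=\sum_i a_i(\bt_n)$ be its total allocation probability, and let $\alpha_n=\sup_t A_n(t)\le1$.
All limits below are for fixed $n$ and $t\to\infty$.

\emph{Burns and payments are negligible.}
Since $n$ bidders with value $t$ can agree to all bid $s$, OCA-proofness gives
$tA_n(t)-B(\bt_n)\ge tA_n(s)-B(\bs_n)$.
By Lemma~\ref{lem:sublinear},
\begin{equation}\label{eq:limits}
A_n(t)\to\alpha_n,
\qquad
B(\bt_n)=o(t),
\qquad\text{and so}\qquad
W(\bt_n)/t\to\alpha_n.
\end{equation}
By DSIC, the lemma also applies to a lone bidder's allocation and payment, so $p_1(t)=o(t)$.
Then \eqref{eq:fake} gives
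\begin{equation}\label{eq:cheap}
0\le p_1(\bt_n)\le p_1(t)+B(\bt_n)=o(t).
\end{equation}

\emph{Each new bidder raises the total allocation.}
For $n\ge2$, let $\bw=(t/2,t,\dots,t)$ have $n$ entries. Then
\begin{align*}
W(\bt_n)&\ge W(\bw)+\tfrac t2\,a_1(\bw)
&&\text{(OCA: with values $\bt_n$, bid $\bw$),}\\
W(\bw)&\ge W(\bt_{n-1})
&&\text{(OCA: with values $\bw$, omit bidder $1$),}\\
\tfrac t2\,a_1(\bw)&\ge\tfrac t2\,a_1(\bt_n)-p_1(\bt_n)
&&\text{(DSIC: with value $t/2$, bid $t$; and $p_1(\bw)\ge0$).}
\end{align*}
By anonymity, $a_1(\bt_n)=A_n(t)/n$.
Add the three inequalities, divide by $t$, and apply \eqref{eq:limits} and \eqref{eq:cheap} to get
\[
\alpha_n\ge\alpha_{n-1}+\frac{\alpha_n}{2n}.
\]
In particular $\alpha_n\ge\alpha_1$ for all $n$, and hence $1\ge\alpha_n\ge\alpha_1\sum_{m=2}^n\frac1{2m}$.
The sum is unbounded, so $\alpha_1=0$.

\emph{Nothing is ever allocated.}
A lone bidder never wins, so $W(t)=0$ for every $t$.
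By \eqref{eq:replay}, every $\bb$ and $i$ satisfy $t\,a_i(\bb)\le B(\bb)$ for all $t$.
Therefore $a_i(\bb)=0$.
\end{proof}

\section{Discussion}

Both proofs extend beyond the basic model.
In Theorem~\ref{thm:rand}, having a single item serves only to bound $\alpha_n$.
The theorem thus holds for any finite block size $k$, that is, under the constraint $\sum_i a_i(\bb)\le k$.

The proof of Theorem~\ref{thm:det} also applies to non-anonymous deterministic mechanisms, where bidders have names and the miner can fake bids under unused names.
Suppose that bidders $1$ and $2$ each win at some vector.
Take $M$ above both burns and above every payment of bidder $1$ when alone.
By a replay, either bidder alone with value $t$ has joint utility above $t-M$.
Omitting the lower bidder then gives \eqref{eq:two}, and the rest is unchanged.
So at most one named bidder can ever win, as shown in \cite[Appendix~B]{GY24}.

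Our arguments do not recover the characterizations in \cite{GY24} of mechanisms that have only two of the three properties.
They also rely on values being unbounded, as they are in that model.
Finally, Theorem~\ref{thm:rand} uses coalitions of every size, and we do not know whether a non-trivial randomized mechanism can be DSIC, MMIC and merely $1$-OCA-proof.

\begin{thebibliography}{ZPW26}

\bibitem[CRS24]{CRS24}
Hao Chung, Tim Roughgarden, and Elaine Shi.
Collusion-resilience in transaction fee mechanism design.
\emph{EC}, 2024. arXiv:2402.09321.

\bibitem[CS23]{CS23}
Hao Chung and Elaine Shi.
Foundations of transaction fee mechanism design.
\emph{SODA}, 2023. arXiv:2111.03151.

\bibitem[Gaf25]{Gaf25}
Yotam Gafni.
A small collusion is all you need.
arXiv:2510.05986, 2025.

\bibitem[GY24]{GY24}
Yotam Gafni and Aviv Yaish.
Barriers to collusion-resistant transaction fee mechanisms.
arXiv:2402.08564, 2024. Statement numbers refer to the February 2024 version.

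\bibitem[Mye81]{Mye81}
Roger B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[Rou21]{Rou21}
Tim Roughgarden.
Transaction fee mechanism design.
\emph{EC}, 2021. arXiv:2106.01340.

\bibitem[Vic61]{Vic61}
William Vickrey.
Counterspeculation, auctions, and competitive sealed tenders.
\emph{The Journal of Finance}, 16(1):8--37, 1961.

\bibitem[ZPW26]{ZPW26}
Forest Zhang, Elain Park, and Ke Wu.
Beyond incentive compatibility: Rational harm-proof transaction fee mechanisms.
arXiv:2609.32005, 2026.

\end{thebibliography}

\end{document}
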